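\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ii}{{\bf i}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
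\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title[The dHYM equation and Bridgeland stability]{Deformed Hermitian--Yang--Mills equation and Bridgeland stability at every radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Bridgeland polystability is equivalent to the existence of an almost flat deformed Hermitian--Yang--Mills (dHYM) connection, at any prescribed radius, for all objects whose Chern character is close to that of a projectively flat bundle. How close it must be does not depend on the rank. This holds on projective surfaces and on threefolds satisfying the Bayer--Macr\`i--Toda inequality, and a version tested on subbundles holds on every compact K\"ahler manifold.

On an abelian surface of Picard number one, the result covers all but finitely many charges, up to sign and twisting, in each dimension of the moduli space.
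\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The rank one equation}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge2$ and let $z=b+\ii t$ be a point of the upper half plane $\bbH$. We call $t$ the \emph{radius} and $b$ the \emph{$B$-field}. For a Hermitian holomorphic vector bundle $(E,h)$, write $K=\frac{\ii}{2\pi}F_h$. The \emph{deformed Hermitian--Yang--Mills (dHYM)} equation is
\begin{equation}\label{eq:dHYM}
\Im\Bigl(e^{-\ii\theta}\bigl(t\omega\otimes\id_E+\ii(K-b\omega\otimes\id_E)\bigr)^n\Bigr)=0 .
\end{equation}
The real constant $\theta$ is fixed modulo $\pi$ by the \emph{central charge}
\[
Z_z(E):=-\int_Xe^{-z\omega}\ch(E),
\]
provided this is non-zero.

For line bundles the equation goes back to \cite{LYZ,MMMS}. In the supercritical regime its solvability is decided by intersection numbers \cite{CJY,Chen,CLT}. The resulting condition is close to stability in the sense of Bridgeland \cite{Bri07}, but it is not the same \cite{CS}.

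\subsection{The higher rank equation}

In higher rank, Equation \eqref{eq:dHYM} was proposed by Collins--Yau \cite[Section 8.1]{CY}. Let $\sigma_z$ be the Bridgeland stability condition with central charge $Z_z$, which we recall in Section \ref{ss:family}. The subject is guided by the following expectation, which comes from string theory \cite{DFR}; see \cite{CY}.

\begin{conjecture}\label{conj}
A holomorphic vector bundle admits a dHYM connection if and only if it is $\sigma_z$-polystable.
\end{conjecture}

Some restriction is needed. The Fubini--Study metric on $T\mathbb{CP}^2$ solves \eqref{eq:dHYM} for all $z$ by homogeneity, while the Euler sequence shows that this bundle is not polystable when $z$ lies on the semicircle over $[0,1]$. The problem is to find the range in which the conjecture is true.

The closest earlier result is due to Dervan--McCarthy--Sektnan \cite{DMS}. They fix a simple slope semistable bundle with locally free graded object, let $t\to\infty$, and show that the existence of uniformly bounded solutions is equivalent to asymptotic $Z$-stability. The radius they need depends on the bundle. Perturbations of a given solution are treated in \cite{Del}.

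Less is known at a fixed radius. Keller--Scarpa \cite{KS} obtain a necessary condition in rank two on surfaces. Collins--Zhang \cite{CZ} and Li--Sun \cite{LS} study equivariant bundles by dimensional reduction, and Collins--Lo--Shi--Yau \cite{CLSYa,CLSYb} study the stability of tangent and cotangent bundles of surfaces. In the small radius regime, Takahashi \cite{Tak} deforms solutions of the $J$-equation, and Charbonneau--Oliveira--Sena-Dias \cite{COS} construct an irreducible homogeneous solution on the manifold of full flags in $\mathbb{C}^3$. Their example raises the question of what governs existence away from large radius.

We answer this question for the charges on which the following quantity is small.

\begin{definition}
For a complex $E$, define a linear functional on polynomials in $x$ of degree at most $n$ by
\[
\pair{x^j}{E}:=\frac{j!\int_X\ch_j(E)\wedge\omega^{n-j}}{\int_X\omega^n}.
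\]
For $c\in\bbR$, set
\[
d_c(E):=\pair{x-c}{E},\qquad \delta_c(E):=\sum_{j=1}^n\bigl|\pair{(x-c)^j}{E}\bigr| .
\]
If $E$ has positive rank, its \emph{slope} is $\mu(E):=\pair{x}{E}/\rank E$ and its \emph{defect} is $\delta(E):=\delta_{\mu(E)}(E)$. A Hermitian metric on a vector bundle $E$ is \emph{$\rho$-flat} if $|K-\mu(E)\omega\otimes\id_E|\le\rho$ everywhere, in the Hilbert--Schmidt norm.
\end{definition}

On a surface, the defect is a fixed multiple of the $\omega$-discriminant divided by the rank. We fix $R\ge1$ and work under the assumption
\begin{equation}\label{eq:range}
\delta(E)\le\epsilon^2,\qquad |\mu(E)-z|\ge R^{-1}.
\end{equation}

\begin{theorem}[The correspondence; see Section \ref{ss:correspondence}]\label{thm:main}
Let $(X,H)$ be a polarised surface, or a polarised threefold satisfying the Bayer--Macr\`i--Toda inequality \eqref{eq:BMT}, for instance an abelian threefold. Let $\omega\in H$ be any K\"ahler form. There are $\epsilon,\rho>0$, depending only on $X$, $\omega$ and $R$, with the following property. Let $z\in\bbH$ and let $E\in D^b(X)$ be an object of positive rank satisfying \eqref{eq:range}. If $n=3$, assume also that $|\mu(E)-z|\le R$ and $t\ge R^{-1}$. Then the following are equivalent.
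\begin{enumerate}
\item $E$ is $\sigma_z$-polystable.
\item An even shift of $E$ is a vector bundle admitting a $\rho$-flat solution of \eqref{eq:dHYM}.
\end{enumerate}
The connection in (2) is unique and $Z$-positive. It is irreducible if and only if $E$ is $\sigma_z$-stable.
\end{theorem}

The hypotheses only involve the Chern character, so the theorem describes whole moduli spaces, both in chambers and on walls. No symmetry is assumed and the phase may be subcritical. On a surface, a charge of small defect with $|\mu(E)-b|\ge R^{-1}$ is covered for all $0<t<\infty$ at once, which includes the small radius regime.

The analytic part of the proof works in every dimension.

\begin{theorem}[See Section \ref{ss:solving}]\label{thm:analytic}
Let $(X,\omega)$ be any compact K\"ahler manifold. There are $\epsilon,\rho>0$, depending only on $X$, $\omega$ and $R$, such that a vector bundle $E$ of slope $\mu$ satisfying \eqref{eq:range} admits an irreducible $\rho$-flat solution of \eqref{eq:dHYM} if and only if
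\begin{enumerate}
\item every subsheaf $F\subset E$ has $d_\mu(F)\le\epsilon$, and
\item every subbundle $0\ne F\subsetneq E$ with $d_\mu(F)\ge-\epsilon$ has $\Im\bigl(Z_z(F)/Z_z(E)\bigr)<0$.
\end{enumerate}
\end{theorem}

It is essential that $\epsilon$ does not depend on the rank. In bounded rank the defect cannot be arbitrarily small without vanishing, whereas in unbounded rank small defect can be the typical case.

\begin{corollary}[See Section \ref{ss:abelian}]\label{cor:abelian}
Let $X$ be an abelian surface with $\mathrm{NS}(X)=\bbZ H$. Fix a K\"ahler form $\omega\in H$ and $z\in\bbH$.
\begin{enumerate}
\item For each $m>0$, Theorem \ref{thm:main} applies to all Mukai vectors with $v^2=m$, with finitely many exceptions up to sign and twisting by $H$.
\item Suppose that $H$ is principal. Let $v$ be primitive with $v^2>0$ and let $z'\in\bbH$ lie on no wall for $v$. Then an autoequivalence of $D^b(X)$ puts the moduli space of $\sigma_{z'}$-stable objects of class $v$ in bijection with the gauge equivalence classes of irreducible $\rho$-flat dHYM connections for $z$ with a fixed Chern character.
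\end{enumerate}
\end{corollary}

The moduli spaces in (2) are non-empty projective manifolds of dimension $v^2+2$ \cite{MYY}. Each of them therefore parametrises irreducible dHYM connections at any radius we choose.

\begin{remark}
We do not determine the full range of validity of Conjecture \ref{conj}. Our results say nothing about charges of large defect, and in particular they do not recover the example of \cite{COS}. They also do not exclude solutions that are far from flat.
\end{remark}

\subsection{Organisation}
Section \ref{sec:flat} contains two small energy estimates. They follow the pattern of \cite{Sch,HT}, and we prove them in order to see that the constants are independent of the rank. In Section \ref{sec:dHYM} we solve the equation by a heat flow and identify the limit by a variant of Donaldson's argument \cite{Don}. In Section \ref{sec:Bridgeland} we show that semistable complexes of small defect are vector bundles, and that such bundles can only be destabilised by subbundles. There we use Li's idea \cite{Li} of describing the semistable objects of one phase through the roots of a real polynomial. Appendix \ref{app} records a monotonicity formula.

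\section{The geometry of almost flat bundles}\label{sec:flat}

Throughout, $C$ denotes a constant that depends only on $X$, $\omega$ and $R$, and ``small'' means smaller than such a constant. We fix $\rho$ first and $\epsilon$ afterwards. Integrals over $X$ are taken with respect to $\omega^n/\int_X\omega^n$, and $\|\cdot\|$ is the $L^2$ norm. On endomorphisms, $|a|^2=\tr(aa^*)$ and $|a|_1$ is the trace norm, so that
\[
|ab|\le|ab|_1\le|a||b|.
\]
The Sobolev inequalities (by Kato's inequality) and the interpolation inequalities of \cite[Section 12]{Ham} hold for any unitary connection, with constants independent of the bundle.

\subsection{Preliminaries on central charges}

For a polynomial $f=\sum f_jx^j$, put $f(K):=\sum f_jK^j\wedge\omega^{n-j}/\omega^n$. By Chern--Weil theory, $\int\tr f(K)=\pair fE$. In this section and the next we write
\[
r=\rank E,\qquad\mu=\mu(E),\qquad y=x-\mu,\qquad k=K-\mu\omega\otimes\id .
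\]
Then $y(K)=\frac1n\Lambda k$, and
\begin{equation}\label{eq:energy}
\|k\|^2=\|\Lambda k\|^2-n(n-1)\pair{y^2}{E}.
\end{equation}

\begin{lemma}\label{lem:normal}
Assume \eqref{eq:range} with $\epsilon$ small. There is a real polynomial
\[
p=p_0+y+\sum_{j=2}^np_jy^j,\qquad |p_j|\le C,\qquad r|p_0|\le C\delta(E),
\]
such that Equation \eqref{eq:dHYM} on $E$ reads $p(K)=0$, and $\pair pF$ is a positive multiple of $\Im(Z_z(F)/Z_z(E))$ for all $F$. In particular, $\pair pE=0$.
\end{lemma}

\begin{proof}
Let $\xi=(\mu-z)^{-1}$, so that $\Im\xi>0$ and $|\xi|\le R$. Up to a constant factor, $Z_z=\pair{(1+\xi y)^n}{\cdot}$. Write $\pair{(1+\xi y)^n}{E}=r(1+a)$. Since $|\Im\xi^j|\le jR^{j-1}\Im\xi$, we have $|a|\le C\epsilon^2$ and $|\Im a|\le C\epsilon^2\Im\xi$. Hence the coefficients of $\Im\bigl((1+\bar a)(1+\xi y)^n\bigr)$ are bounded by $C\Im\xi$, and the coefficient of $y$ is at least $\Im\xi$. Dividing by the latter gives $p$. The bound on $p_0$ follows from $\pair pE=0$.
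\end{proof}

We thus have
\begin{equation}\label{eq:N}
p(K)=p_0\,\id+\tfrac1n\Lambda k+N(k),\qquad |N(k)|_1\le C|k|^2\quad\text{when }|k|\le1 .
\end{equation}

\subsection{Almost flat metrics}

\begin{proposition}\label{prop:initial}
Let $E$ be a vector bundle with $\delta(E)\le\epsilon^2$ and $d_\mu(F)\le\epsilon$ for all subsheaves $F$. If $\epsilon$ is small, then along the Donaldson flow $h^{-1}\partial_\tau h=-\frac1n\Lambda k$ we have, for all large $\tau$,
\[
\|k\|_\infty\le C\epsilon,\qquad\int|\Lambda k|_1\le3n\epsilon .
\]
\end{proposition}

\begin{proof}
Let $r_i$ and $\mu+s_i$ be the ranks and slopes of the Harder--Narasimhan factors of $E$. Then $\sum r_i|s_i|\le2\epsilon$, so $\sum r_is_i^2\le4\epsilon^2$. The flow exists for all time \cite{Don}, and the eigenvalues of $\frac1n\Lambda k$ converge in $L^2$ to the $s_i$, with multiplicities $r_i$ \cite{Jac,Sib}. For large $\tau$ this gives the second bound and $\|\Lambda k\|\le3n\epsilon$. Hence $\|k\|\le C\epsilon$ by \eqref{eq:energy}. As $|\Lambda k|$ is a subsolution of the heat equation, we also get $\|\Lambda k\|_\infty\le C\epsilon$ for large $\tau$.

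We claim that on balls of radius $s$ less than a fixed $s_0$,
\begin{equation}\label{eq:Morrey}
s^{4-2n}\int_{B_s}|k|^2\le C\epsilon^2 .
\end{equation}
This is clear for $n=2$. For $n>2$, take holomorphic coordinates that are orthonormal at the centre, and let $M(s)=\int_{B_s}|k|^2$ in the Euclidean metric. The Euclidean trace of $k$ is at most $C\epsilon+Cs|k|$. Lemma \ref{lem:monotonicity}, applied to the closed form $-\tr(k\wedge k)$, gives
\[
M\le\frac{s}{2n-4}M'+Cs^2M+Cs^{2n}\epsilon^2 .
\]
So $I=s^{4-2n}M$ satisfies $I'\ge-C(I+\epsilon^2)$, and \eqref{eq:Morrey} follows by integrating up to $s_0$.

The function $e=|k|^2$ satisfies the Bochner inequality $(\partial_\tau-\Delta)e\le C(e+e^{3/2})$, where $\Delta$ is a fixed multiple of the Laplacian. For large $T$, let $(\tau-T)^2e$ attain its maximum on $X\times[T,T+1]$ at $(x_0,\tau_0)$. Put $V=e(x_0,\tau_0)$ and $s=V^{-1/4}$. If the maximum exceeds a suitable constant, then $s\le s_0$ and $s^2\le(\tau_0-T)/2$. Thus $e\le4V$ on $B_s(x_0)\times[\tau_0-s^2,\tau_0]$, and there $(\partial_\tau-\Delta)e\le Cs^{-2}e$. The mean value inequality and \eqref{eq:Morrey} give $V\le C\epsilon^2s^{-4}=C\epsilon^2V$, which is absurd. Therefore $e\le C$ on $[T+\frac12,T+1]$, and the mean value inequality now gives $e\le C\epsilon^2$ at time $T+1$.
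\end{proof}

\subsection{Subbundles}

Let $W$ be any Hermitian holomorphic bundle and keep the notation $k=K-\mu\omega\otimes\id$ for its curvature. Let $F\subset W$ be a holomorphic subbundle, with orthogonal projection $\pi$ and second fundamental form $\beta\in\Omega^{0,1}(\Hom(W/F,F))$. We normalise $|\beta|$, which is a fixed multiple of $|\nabla\pi|$, so that the Chern--Weil formula reads
\begin{equation}\label{eq:CW}
d_\mu(F)=\frac1n\int\tr(\pi\Lambda k)-\|\beta\|^2 .
\end{equation}
This formula also holds for saturated subsheaves.

\begin{lemma}\label{lem:beta}
If $\|k\|_{C^1}\le\eta$ and $\|\beta\|\le\eta$ with $\eta$ small, then $\|\beta\|_\infty\le C\eta$.
\end{lemma}

\begin{proof}
Let $u=|\beta|^2+\eta^2$. We have $\bar\partial\beta=0$, and $\partial\beta$ is a multiple of an off-diagonal block of $k$. By the K\"ahler identities, the $\bar\partial$-Laplacian of $\beta$ is bounded by $C(|\nabla k|+|k||\beta|)$. The curvature of $\Hom(W/F,F)$ acts with norm at most $C(|k|+|\beta|^2)$. The Weitzenb\"ock formula therefore gives
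\[
-\Delta u\le C(u+u^2).
\]
The $(1,1)$-form $\Psi=\tr(\pi K)-\tr K_F$ is semipositive, and its trace is a fixed multiple of $|\beta|^2$. By the Bianchi identity, $|d\Psi|=|\tr(\nabla\pi\wedge k)|\le Cu$. Lemma \ref{lem:monotonicity} shows that $I(s)=s^{2-2n}\int_{B_s}\tr\Psi$, computed in coordinates, satisfies $I'\ge-C(I+\eta^2)$. Hence $s^{2-2n}\int_{B_s}u\le C\eta^2$ for $s\le s_0$.

Let $V=\max u$. If $V\ge s_0^{-2}$, the mean value inequality on the ball of radius $V^{-1/2}$ about a maximum gives $V\le C\eta^2V$, which is absurd. So $V\le s_0^{-2}$ and $-\Delta u\le Cu$. It follows that $V\le C\int u\le C\eta^2$.
\end{proof}

\section{The dHYM equation in any rank}\label{sec:dHYM}

In this section $E$ is a vector bundle satisfying \eqref{eq:range}, and $p$ is given by Lemma \ref{lem:normal}.

\subsection{Positivity and the heat flow}

For an endomorphism valued $(1,0)$-form $a$, set
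\[
Q_k(a):=\frac{\ii}{2\pi}\sum_{j=1}^np_j\sum_{l+m=j-1}\frac{\tr(a\wedge k^l\wedge a^*\wedge k^m)\wedge\omega^{n-j}}{\omega^n},\qquad p_1=1 .
\]
Pointwise positivity of $Q_k$ is the \emph{$Z$-positivity} of \cite{DMS,KS}. We take $\rho$ so small that $Q_k(a)\ge C^{-1}|a|^2$ whenever $|k|\le\rho$. If $h^{-1}\dot h=u$, then $\dot K=\frac{\ii}{2\pi}\bar\partial\partial u$. Integrating by parts with the Bianchi identity, we find
\begin{equation}\label{eq:variation}
\int\tr\bigl(u\,\partial_\tau p(K)\bigr)=\int Q_k(\partial u).
\end{equation}

\begin{lemma}\label{lem:CW}
Let $W$ be a Hermitian holomorphic bundle with $p(K)=\lambda\,\id$ for a constant $\lambda$, and let $F\subset W$ be a subbundle. If $\|k\|_\infty$ and $\|\beta\|_\infty$ are small, then $\pair pF\le\lambda\rank F$, with equality if and only if $F$ is parallel.
\end{lemma}

\begin{proof}
Consider the metrics $he^{\tau\pi}$ for $\tau\le0$. In unitary frames, this multiplies $\beta$ by $e^{\tau/2}$ and does not change the connections on $F$ and $W/F$. Hence $|k_\tau|\le|k|+C|\beta|^2\le\rho$. By \eqref{eq:variation}, $\int\tr(\pi p(K_\tau))$ is increasing in $\tau$, strictly so unless $\beta=0$. It equals $\lambda\rank F$ at $\tau=0$ and tends to $\pair pF$ as $\tau\to-\infty$.
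\end{proof}

We shall use the flow
\begin{equation}\label{eq:flow}
h^{-1}\partial_\tau h=-\Theta,\qquad\Theta:=p(K).
\end{equation}
It is strongly parabolic while $|k|\le\rho$. Sobolev norms are taken with respect to the evolving metric and its Chern connection.

\begin{lemma}\label{lem:flow}
If $\rho$ is small, then as long as $\|k\|_\infty\le\rho$ along \eqref{eq:flow} we have
\begin{align}
\tfrac{d}{d\tau}\|\Theta\|^2&\le-C^{-1}\|\nabla\Theta\|^2,\label{eq:f1}\\
\|k\|^2&\le C\bigl(\|\Theta\|^2+\delta(E)\bigr),\label{eq:f2}\\
\tfrac{d}{d\tau}\|k\|_{H^{n+2}}^2&\le-\|k\|_{H^{n+2}}^2+C\|k\|^2.\label{eq:f3}
\end{align}
Inequality \eqref{eq:f3} also holds along the Donaldson flow. If moreover $\|k\|_{C^1}\le1$, then all Sobolev norms of $k$ stay bounded.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:f1} follows from \eqref{eq:variation}, and \eqref{eq:f2} follows from \eqref{eq:energy} and \eqref{eq:N}.

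For \eqref{eq:f3} we pass to a unitary gauge, in which the time derivative of the connection is linear in $\nabla\Theta$. By the K\"ahler identities and the Weitzenb\"ock formula,
\[
\partial_\tau k=-c_n\nabla^*\nabla k+\mathrm{Rm}*k+k*k+\omega*\nabla^2N(k),
\]
where $c_n>0$ and $*$ denotes a universal contraction. Apply $\nabla^m$, pair with $\nabla^mk$, and integrate the first and last terms by parts once. Commuting derivatives produces terms $\nabla^i(\mathrm{Rm}+k)*\nabla^{m-i}k$, and terms $\nabla^i\Theta*\nabla^{m-i}k$ with $i\ge1$. By interpolation, a product of at least two derivatives of $k$ of total order $l$ has $L^2$ norm at most $C_l\|k\|_\infty\|\nabla^lk\|$. Therefore
\[
\tfrac12\tfrac{d}{d\tau}\|\nabla^mk\|^2+c_n\|\nabla^{m+1}k\|^2\le C_m\|k\|_{H^m}^2+C_m\|k\|_\infty\|k\|_{H^{m+1}}^2 .
\]
Sum over $m\le n+2$, absorb the last term by taking $\rho$ small, and interpolate between $L^2$ and $H^{n+3}$. This gives \eqref{eq:f3}. The Donaldson flow is the case $N=0$.

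For larger $m$, the terms of $\nabla^{m+1}N(k)$ that contain $\nabla^{m+1}k$ are bounded by $C\rho|\nabla^{m+1}k|$, with $C$ independent of $m$. If $\|k\|_{C^1}\le1$, the others have $L^2$ norm at most $C_m\|k\|_{H^m}$, by interpolation applied to $\nabla k$. So \eqref{eq:f3} holds in every $H^m$, with $C_m$ in place of $C$ and the same $\rho$.
\end{proof}

\subsection{A necessary condition}

\begin{proposition}\label{prop:necessary}
Let $h$ be a $\rho$-flat solution of $p(K)=0$ on $E$, and let $\epsilon$ be small. Then
\begin{enumerate}
\item $\|k\|_{C^1}^2\le C\delta(E)$, and $d_\mu(F)\le C\delta(E)$ for every subsheaf $F$;
\item every subbundle $F$ with $d_\mu(F)\ge-\epsilon$ has $\pair pF\le0$, with equality if and only if $F$ is parallel;
\item every $\rho$-flat solution on $E$ has the same Chern connection as $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
The metric $h$ is a stationary solution of \eqref{eq:flow}. So the bound on $k$ follows from \eqref{eq:f2}, \eqref{eq:f3} and the embedding $H^{n+2}\subset C^1$. By \eqref{eq:N}, $\int|\Lambda k|_1\le C\delta(E)$. Equation \eqref{eq:CW} then gives
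\[
d_\mu(F)+\|\beta\|^2\le C\delta(E)
\]
for saturated $F$, which proves (1). If $F$ is as in (2), then $\|\beta\|^2\le C\epsilon$, and Lemmas \ref{lem:beta} and \ref{lem:CW} apply.

For (3), run the same argument on the diagonal $F\subset(E,h)\oplus(E,h')$. It has $d_\mu(F)=\pair pF=0$, so it is parallel.
\end{proof}

\subsection{Solving the equation}\label{ss:solving}

\begin{proposition}\label{prop:existence}
Suppose that $d_\mu(F)\le\epsilon$ for all subsheaves $F\subset E$, with $\epsilon$ small. Then either $E$ admits an irreducible $\rho$-flat solution of $p(K)=0$, or there is a subbundle $0\ne I\subsetneq E$ with
\begin{equation}\label{eq:destabiliser}
\pair pI\ge0,\qquad d_\mu(I)\ge-\epsilon,\qquad\delta_\mu(I)\le C\epsilon .
\end{equation}
\end{proposition}

\begin{proof}
To get the second alternative, it is enough to find a proper non-zero subbundle $I$ with $\pair pI\ge0$ that carries a metric with $|k|\le C\epsilon$. Indeed, we then have $|\pair{y^j}{I}|\le C\epsilon^2$ for $j\ge2$, and so $-C\epsilon^2\le d_\mu(I)\le\epsilon$.

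\emph{Step 1: long time existence.} By Proposition \ref{prop:initial} and \eqref{eq:f3}, the Donaldson flow provides a metric $h_0$ with
\[
\|k\|_{H^{n+2}}\le C\epsilon,\qquad\int|\Lambda k|_1\le3n\epsilon .
\]
Run \eqref{eq:flow} from $h_0$. While $\|k\|_\infty\le\rho$, Lemma \ref{lem:flow} bounds $\|\Theta\|$, then $\|k\|$, and then $\|k\|_{H^{n+2}}$ by $C\epsilon$. Thus $\|k\|_{C^1}\le C\epsilon<\rho/2$, and all derivatives of $k$ stay bounded. The flow therefore exists for all time. By \eqref{eq:f1}, the function $\|\nabla\Theta\|^2$ is integrable in $\tau$. Its derivative is bounded, so it tends to zero.

\emph{Step 2: a map from the limit.} Let $f_\tau\colon(E,h_\tau)\to(E,h_0)$ be the identity map. Since $\int\tr\Theta=\pair pE=0$, we have $\int\log\det(f_\tau^*f_\tau)=0$, and hence $\|f_\tau\|^2\ge r$. It follows that there are $\tau_i\to\infty$ along which
\[
\frac{d}{d\tau}\log\|f_\tau\|^2=\frac{\int\tr(\Theta f_\tau^*f_\tau)}{\|f_\tau\|^2}
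\]
has a non-negative limit. After passing to a subsequence and changing gauge \cite{Uhl}, the bundles $(E,h_{\tau_i})$ converge smoothly to a Hermitian holomorphic bundle $E_\infty$ on which $\Theta$ is parallel. The holomorphic maps $f_{\tau_i}/\|f_{\tau_i}\|$ subconverge to a non-zero holomorphic map $f\colon E_\infty\to E$ with $\int\tr(\Theta f^*f)\ge0$.

Consequently $f$ is non-zero on an eigenbundle $E'$ of $\Theta$ with eigenvalue $\lambda\ge0$. We restrict $f$ to $E'$. On $E'$ we have $p(K)=\lambda\,\id$ and $\|k\|_{C^1}\le C\epsilon$.

\emph{Step 3: the map has constant rank.} For $s>0$, the graph of $sf$ is a subbundle of $E'\oplus(E,h_0)$ isomorphic to $E'$. Let $\pi'$ and $\pi''$ be the diagonal blocks of its projection. Both lie between $0$ and $\id$. By \eqref{eq:CW}, its second fundamental form satisfies
\[
\|\beta_s\|^2=\frac1n\int\tr_{E'}\bigl((\pi'-\id)\Lambda k\bigr)+\frac1n\int\tr_E(\pi''\Lambda k).
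\]
On $E'$ we have $\frac1n\Lambda k=(\lambda-p_0)\id-N(k)$ with $\lambda\ge0$, so the first term is at most $C\epsilon^2$. The second is at most $3\epsilon$. Lemma \ref{lem:beta} gives $\|\beta_s\|_\infty^2\le C\epsilon$ for all $s$.

As $s\to\infty$, the graph converges at each point to $\ker f\oplus\operatorname{im}f$. The projections are uniformly Lipschitz, so their limit is continuous and $f$ has constant rank. Thus $\ker f\subset E'$ and $I=\operatorname{im}f\subset E$ are subbundles with $|\beta|^2\le C\epsilon$. In particular, the metric induced on $I$ has $|k|\le C\epsilon$.

\emph{Step 4: conclusion.} By Lemma \ref{lem:CW},
\[
\pair pI=\pair{p}{E'}-\pair{p}{\ker f}\ge\lambda\rank I\ge0 .
\]
If $I\ne E$, we have the second alternative. If $I=E$, then $f$ is an isomorphism because $\rank E'\le r$, and $\lambda=0$ because $\pair pE=0$. So $E$ carries a solution with $|k|\le C\epsilon$. If this solution is reducible, a proper parallel subbundle gives the second alternative.
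\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
By Lemma \ref{lem:normal}, the inequality in (2) means $\pair pF<0$. The two conditions are necessary by Proposition \ref{prop:necessary}, since $C\delta(E)\le C\epsilon^2\le\epsilon$. They are sufficient by Proposition \ref{prop:existence}.
\end{proof}

\section{Bridgeland stability}\label{sec:Bridgeland}

From now on $n\in\{2,3\}$ and $[\omega]=H$ is an integral ample class. The numbers $\pair{x^j}{G}$ then lie in $(H^n)^{-1}\bbZ$. So for any $c\in\bbR$, the first non-zero number in the list $\pair{(x-c)^j}{G}$, $j=0,\dots,n$, has absolute value at least $(H^n)^{-1}$. We refer to this fact as \emph{integrality}.

\subsection{The stability conditions}\label{ss:family}

We recall the constructions of \cite{Bri08,AB,BMT,BMS}. Let $\gamma\in\bbR$ and $\alpha>0$, and write $w=x-\gamma$ and $w_j=\pair{w^j}{\cdot}$. The heart $\cB^\gamma$ is generated by torsion sheaves, semistable sheaves of slope greater than $\gamma$, and the shifts $F[1]$ of semistable sheaves of slope at most $\gamma$. \emph{Tilt stability} on $\cB^\gamma$ is defined by the slope $\nu=(w_2-\alpha^2w_0)/w_1$, with $\nu=+\infty$ when $w_1=0$.

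Slope semistable sheaves and tilt semistable objects satisfy the Bogomolov inequality
\begin{equation}\label{eq:Bog}
w_1^2\ge w_0w_2 .
\end{equation}
A polarised threefold satisfies the \emph{Bayer--Macr\`i--Toda inequality} if, for all $\alpha$ and $\gamma$, its tilt semistable objects satisfy
\begin{equation}\label{eq:BMT}
\alpha^2(w_1^2-w_0w_2)+w_2^2-w_1w_3\ge0 .
\end{equation}
This holds for abelian threefolds and for their Calabi--Yau \'etale quotients \cite{BMS}. We assume it when $n=3$.

Let $\cT$ and $\cF$ be the subcategories of $\cB^\gamma$ generated by the tilt semistable objects with $\nu>0$ and with $\nu\le0$ respectively. Let $\cA^{\alpha,\gamma}=\langle\cF[1],\cT\rangle$. The following pairs are stability conditions:
\begin{align}
&\bigl(\cB^\gamma,\ \alpha^2w_0-w_2+\ii w_1\bigr)&&\text{if }n=2,\label{eq:stab2}\\
&\bigl(\cA^{\alpha,\gamma},\ aw_1-w_3+\ii(w_2-\alpha^2w_0)\bigr),\quad a>\alpha^2,&&\text{if }n=3.\label{eq:stab3}
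\end{align}

They belong to a larger family. Let $\mathfrak P$ be the set of complex polynomials of degree $n$ with all roots in $\bbH$. It is a connected component of the set of polynomials with no root in $\mathbb{RP}^1$, where a drop in degree counts as a root at infinity. The universal cover of $\mathfrak P$ parametrises a continuous $\widetilde{\mathrm{GL}}{}^+_2(\bbR)$-invariant family of stability conditions with central charges $\pair f\cdot$, and this family contains \eqref{eq:stab2} or \eqref{eq:stab3}. For $n=2$ it is the union of the orbits of \eqref{eq:stab2}, and for $n=3$ this is \cite[Theorem 8.2]{BMS}.

Skyscraper sheaves are semistable throughout the family. Up to a positive factor in the central charge, $\sigma_z$ is the member with $f=-(x-z)^n$ in which they have phase $1$. We write $\cP$ for slicings. The \emph{stable factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan factors.

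\begin{lemma}\label{lem:slice}
If $\Im f$ is constant up to a positive factor along a path in the family, then so is the category $\cP(0)$.
\end{lemma}

\begin{proof}
Membership of $\cP(0)$ is a closed condition. It is also open along the path, because the stable factors of an object of $\cP(0)$ remain stable nearby and their central charges remain real.
\end{proof}

\subsection{Small objects}

Fix $c\in\bbR$, and in the rest of the paper put $y=x-c$. For $\zeta\in\bbH^n$, let $\tau_\zeta$ be the member of the family with central charge
\[
Z_\zeta=\pair{f_\zeta}{\cdot},\qquad f_\zeta=\prod_{j=1}^n(1+\zeta_jy),
\]
in which skyscraper sheaves have phase $\frac1\pi\sum\arg\zeta_j$. We let $\zeta$ range over $D^n$, where $D\subset\bbH$ is a closed disc. It depends only on $R$ and is taken large enough to contain all the values used below. Constants do not depend on $c$.

\begin{lemma}\label{lem:cone}
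There is $\phi_0\in(0,\frac18)$ such that the following hold for all $\zeta\in D^n$.
\begin{enumerate}
\item Every $\tau_\zeta$-semistable object $G$ has $|Z_\zeta(G)|\ge C^{-1}$.
\item If the stable factors $G_i$ of $E$ have phases in $(-\phi_0,\phi_0)$, then
\[
\sum_i\delta_c(G_i)\le C\Bigl(\delta_c(E)+\sum_i|\Im Z_\zeta(G_i)|\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be semistable of phase $\phi$, and write $e^{-\ii\pi\phi}f_\zeta=q_\phi+\ii p_\phi$. The argument of $f_\zeta$ increases strictly by $n\pi$ along $\bbR$, so $p_\phi$ has $n$ simple roots in $\mathbb{RP}^1$. Let $e_1^\phi,\dots,e_n^\phi$ be the evaluation functionals at these roots, scaled so that $e_j^\phi(q_\phi)=1$. They depend smoothly on $\phi$ and $\zeta$, and they span the annihilator of $p_\phi$. Hence
\[
\pair\cdot G=\sum_ja_je_j^\phi,\qquad\sum_ja_j=|Z_\zeta(G)| .
\]
Let $q$ be any real polynomial with $e_j^\phi(q)>0$ for all $j$. The segment from $q_\phi+\ii p_\phi$ to $q+\ii p_\phi$ stays in $\mathfrak P$, so $\pair qG>0$ by Lemma \ref{lem:slice}. Therefore all $a_j\ge0$. In particular $|\pair{y^j}{G}|\le C|Z_\zeta(G)|$ for all $j$, and (1) follows from integrality.

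Number the roots so that $e_1^0$ is evaluation at $y=0$, and extend $\delta_c$ to functionals in the obvious way. Choose a real polynomial $g$ that vanishes at $y=0$ and has $e_j^0(g)\ge\delta_c(e_j^0)+1$ for $j\ge2$. By compactness, $g$ can be taken uniformly bounded, and there is a uniform $\phi_0$ such that $e_j^\phi(g)\ge\delta_c(e_j^\phi)$ for $j\ge2$ and $|\phi|<\phi_0$. We also have $\delta_c(e_1^\phi)+|e_1^\phi(g)|\le C|\phi|$. Thus
\[
\delta_c(G)\le\pair gG+C|\phi|a_1\le\pair gG+C|\Im Z_\zeta(G)| .
\]
Summing over the $G_i$ and using $|\pair gE|\le C\delta_c(E)$ gives (2).
\end{proof}

\begin{definition}
An object is \emph{$\eta$-small} for $\tau_\zeta$ if its stable factors $G_i$ have phases in $(-\phi_0,\phi_0)$ and $\sum_i\delta_c(G_i)\le\eta$.
\end{definition}

In that case $|Z_\zeta(G_i)-\rank G_i|\le C\eta$. By Lemma \ref{lem:cone}(1), the phases are then at most $C\eta$ in absolute value.

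\begin{lemma}\label{lem:transport}
If $\eta$ is small and $E$ is $\eta$-small for one $\zeta\in D^n$, then it is $C\eta$-small for all $\zeta\in D^n$.
\end{lemma}

\begin{proof}
Twisting by $H$, we may assume that $c\in[0,1]$. By compactness there is $\ell>0$ such that the slicings of $\tau_\zeta$ and $\tau_{\zeta'}$ are at distance less than $\phi_0/2$ whenever $|\zeta-\zeta'|\le\ell$. It is enough to treat one such step, for a fixed small $\ell$.

Let $E$ be $\eta$-small for $\tau_\zeta$. Its stable factors $G_i'$ for $\tau_{\zeta'}$ have phases in $(-\phi_0,\phi_0)$. Put $S=\sum\delta_c(G_i')$, and let $E_+\to E$ be the part of the $\tau_{\zeta'}$-Harder--Narasimhan filtration with positive phases. Both $E_+$ and the cone of this map lie in the heart $\cP_\zeta(-\frac12,\frac12]$. So $E_+$ is a subobject of $E$ in that heart, and hence $\Im Z_\zeta(E_+)\le C\eta$. Since $f_\zeta-f_{\zeta'}$ vanishes at $y=0$,
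\[
\Im Z_{\zeta'}(E_+)\le C\eta+C\ell\,\delta_c(E_+)\le C\eta+C\ell S .
\]
Now $\sum|\Im Z_{\zeta'}(G_i')|=2\Im Z_{\zeta'}(E_+)-\Im Z_{\zeta'}(E)$. Lemma \ref{lem:cone}(2) gives $S\le C\eta+C\ell S$, and we choose $\ell$ with $C\ell\le\frac12$.
\end{proof}

We can now test smallness in whichever stability condition is convenient.

\begin{proposition}\label{prop:small}
Let $\eta$ be small and $\zeta\in D^n$.
\begin{enumerate}
\item An $\eta$-small object $E$ is a vector bundle, and $d_c(F)\le C\eta$ for all subsheaves $F\subset E$.
\item A vector bundle $E$ with $\delta_c(E)\le\eta$ and $d_c(F)\le\eta$ for all subsheaves $F$ is $C\eta$-small.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\gamma=c-\frac12$ and $\alpha=\frac12$, and write $\cB=\cB^\gamma$ and $\cA=\cA^{\alpha,\gamma}$. Put
\[
e:=w_2-\tfrac14w_0=\pair{y(1+y)}{\cdot}.
\]
Let $\tau$ be the stability condition $\tau_\zeta$ whose central charge is
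\[
Z=2w_1+\ii e\quad(n=2),\qquad Z=\tfrac94w_1-w_3+\ii e\quad(n=3).
\]
By \eqref{eq:stab2} and \eqref{eq:stab3}, we have $\cP(-\frac12,\frac12]=\cB$ if $n=2$, and $\cP(0,1]=\cA$ if $n=3$.

An object $E\in\cB$ is an extension of some $E_-\in\cF$ by some $E_+\in\cT$. In both dimensions, $E_+$ and $E_-$ are the parts of the $\tau$-Harder--Narasimhan filtration with positive and with non-positive phases. Moreover $E_+$ maximises $e$ among the subobjects of $E$ in $\cB$. Finally, if a torsion-free sheaf $F$ has slope Harder--Narasimhan factors of ranks $r_i$ and slopes $c+s_i$, then \eqref{eq:Bog} gives
\begin{equation}\label{eq:ebound}
e(F)\le\sum_ir_is_i(1+s_i).
\end{equation}

\emph{Proof of (1).} We use Lemma \ref{lem:transport} repeatedly. Taking all $\arg\zeta_j=\frac{\pi}{2n}$, skyscraper sheaves have phase $\frac12$, so $\Hom(E,\cO_x[j])=0$ for $j<0$. Taking all $\arg\zeta_j=\pi-\frac{\pi}{2n}$, they have phase $n-\frac12$, so
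\[
\Hom(E,\cO_x[j])=\Hom(\cO_x,E[n-j])^*=0\qquad\text{for }j>0 .
\]
Hence $E$ is a vector bundle.

Next we show that $E\in\cB$. For $n=2$ this follows from smallness for $\tau$. For $n=3$, deform $\tau$ by decreasing $\alpha$ to $\frac14$ in \eqref{eq:stab3}. The value of the corresponding polynomial at $y=0$ moves from $1$ to $1+\frac{3}{16}\ii$, and dividing by this value gives one of the $\tau_\zeta$. So the phases of $E$ are close to $\frac1\pi\arg(1+\frac3{16}\ii)$, and $E\in\cA^{1/4,\gamma}\subset\langle\cB[1],\cB\rangle$. Every sheaf lies in $\langle\cB,\cB[-1]\rangle$, so $E\in\cB$.

Let $Q$ be the quotient of $E$ formed by its slope Harder--Narasimhan factors with $s_i<0$. It is a quotient in $\cB$ and all $s_i>-\frac12$. By smallness for $\tau$ and \eqref{eq:ebound},
\[
-C\eta\le e(E_-)\le e(Q)\le\tfrac12d_c(Q).
\]
Every subsheaf $F$ therefore has $d_c(F)\le d_c(E)-d_c(Q)\le C\eta$.

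\emph{Proof of (2).} Quotient sheaves of $E$ have $d_c\ge-2\eta$, so $E\in\cB$. Its subobject $E_+$ is a sheaf, and the kernel of the map of sheaves $E_+\to E$ is torsion-free with slopes at most $\gamma$. Hence $E_+$ is torsion-free and its subsheaves have $d_c\le\eta$. Its slopes exceed $\gamma$, so \eqref{eq:ebound} gives $e(E_+)\le2\eta$. The $\tau$-stable factors of $E$ thus satisfy
\[
\sum_i|\Im Z(G_i)|=2e(E_+)-e(E)\le5\eta .
\]
By Lemma \ref{lem:cone}(1), their phases are within $C\eta$ of integers. If they are all close to $0$, then Lemmas \ref{lem:cone}(2) and \ref{lem:transport} finish the proof. This is automatic for $n=2$. For $n=3$ the phases lie in $(-1,1]$, and we must exclude those close to $\pm1$.

We claim that a non-zero tilt semistable object with $|e|\le5\eta$ is either a zero-dimensional sheaf or has $\Re Z>0$. Inequality \eqref{eq:Bog} reads $(2w_2-e)^2\le w_1^2+e^2$, so $|w_0|+|w_2|\le C(w_1+\eta)$. If $w_0=w_1=w_2=0$, the object is a zero-dimensional sheaf. Otherwise $w_1\ge C^{-1}$ by integrality, and \eqref{eq:BMT} gives
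\[
\Re Z=2w_1+\bigl(\tfrac14w_1-w_3\bigr)\ge2w_1-\frac{w_2e}{w_1}>0 .
\]
This proves the claim.

Let $G$ be the last stable factor of $E$, and suppose its phase is non-positive. Then $G[1]$ is a quotient of $E_-[1]$ in $\cA$, so $G\in\cF$. The claim applies to its tilt Harder--Narasimhan factors and gives $\Re Z(G)>0$. So its phase is not close to $-1$.

Now let $G\to E$ be the first stable factor, and suppose its phase is close to $1$. Let $T\in\cT$ be the zeroth cohomology of $G$ with respect to $\cB$, and let $T'$ be the quotient of $T$ formed by its tilt factors of finite slope. Then $T'$ is a quotient of $G$ in $\cA$, so $\Re Z(T')\le0$. By the claim, $T'=0$, and its proof shows that $T$ is a zero-dimensional sheaf. The non-zero map $G\to E$ factors through $T$, which is impossible as $E$ is torsion-free.
\end{proof}

\subsection{The correspondence}\label{ss:correspondence}

We shall change the centre by means of the elementary inequality
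\begin{equation}\label{eq:recentre}
\delta_{c'}(F)\le C\bigl(\delta_c(F)+|c-c'|\,|\rank F|\bigr),\qquad|c-c'|\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $r$, $\mu$ and $\delta$ for the rank, slope and defect of $E$. The polynomial $p$ of Lemma \ref{lem:normal} has a root $c$ with $r|c-\mu|\le C\delta$, and we use this $c$ as the centre. Then $\delta_c(E)\le C\delta$, and $|d_c(F)-d_\mu(F)|\le C\delta$ for sheaves of rank at most $r$.

Since $p(c)=0$, the number $(c-z)^n$ is a real multiple of $\pair{(x-z)^n}{E}$. The multiple is positive, as both numbers have argument close to that of $(\mu-z)^n$. Put $\xi=(c-z)^{-1}$ and $\zeta=(\xi,\dots,\xi)$. Then $\tau_\zeta$ is obtained from $\sigma_z$ by multiplying the central charge by a constant and translating the phases. Moreover, $\Im f_\zeta$ is a positive multiple of $p$, and $Z_\zeta(E)>0$.

If $n=3$, then $\xi$ lies in a compact subset of $\bbH$ depending only on $R$. If $n=2$, then $\Im f_\zeta=2\Im\xi\,(y+\Re\xi\,y^2)$, so by Lemma \ref{lem:slice} we may replace $\xi$ by $\Re\xi+\ii$ without changing $\cP_\zeta(0)$. In both cases we may therefore assume that $\zeta\in D^n$. The object $E$ is $\sigma_z$-stable or polystable exactly when an even shift of it is simple or semisimple in $\cP_\zeta(0)$.

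We note one consequence of Proposition \ref{prop:small}(1). Let $0=W_0\to\dots\to W_l=W$ be a filtration of a small object by its stable factors. Each $W_i$ and each cone of $W_i\to W$ is small, and hence is a vector bundle. Thus the $W_i$ are subbundles of $W$.

\emph{(2) implies (1).} Let $E$ be a vector bundle with a $\rho$-flat solution. By Propositions \ref{prop:necessary}(1) and \ref{prop:small}(2), it is $C\delta$-small. So it has a filtration by subbundles $E_i$ whose factors are stable with non-increasing phases, and $d_\mu(E_i)\ge-C\delta\ge-\epsilon$. Since $\pair pE=0$, the ordering of the phases gives $\pair p{E_i}\ge0$. By Proposition \ref{prop:necessary}(2), each $E_i$ is parallel and $\pair p{E_i}=0$. Hence $E$ is a direct sum of stable objects of phase $0$. If the connection is irreducible, there is only one summand.

\emph{(1) implies (2).} After an even shift, $E\in\cP_\zeta(0)$. By Lemma \ref{lem:cone}(2), it is $C\delta$-small. By Proposition \ref{prop:small}(1), it is a vector bundle whose subsheaves have $d_\mu\le C\delta\le\epsilon$.

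Assume first that $E$ is stable, and suppose that a subbundle $0\ne I\subsetneq E$ satisfies \eqref{eq:destabiliser}. By \eqref{eq:recentre} and Proposition \ref{prop:small}(2), $I$ is $C\epsilon$-small. Since $\pair pI\ge0$, its first stable factor has non-negative phase. That factor is a subbundle of $I$, so it is a proper subbundle of $E$. This contradicts the stability of $E$. Proposition \ref{prop:existence} therefore provides an irreducible $\rho$-flat solution.

In general $E=\bigoplus G_i$, where the $G_i$ are stable bundles with $\sum\delta_c(G_i)\le C\delta$. By \eqref{eq:recentre},
\[
\sum_i\rank(G_i)\,|\mu(G_i)-\mu|\le C\delta,\qquad\sum_i\delta(G_i)\le C\delta .
\]
After decreasing $\epsilon$, the stable case applies to each $G_i$, with $2R$ in place of $R$. The resulting solutions have the same angle $\theta$, so their direct sum solves \eqref{eq:dHYM}. By Proposition \ref{prop:necessary}(1) and the two bounds above, it has $|k|^2\le C\delta\le\rho^2$.

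Uniqueness is Proposition \ref{prop:necessary}(3), and $Z$-positivity holds by the choice of $\rho$.
\end{proof}

\begin{remark}
The proof shows that the $\sigma_z$-phase of the bundle is $1-\frac n2+\frac{\hat\theta}{\pi}$, where $\hat\theta=n\arctan\frac{c-b}{t}$ is a lift of the angle $\theta$. Thus the Bridgeland phase recovers the lifted angle, which may lie anywhere in $(-\frac{n\pi}2,\frac{n\pi}2)$.
\end{remark}

\subsection{The case of abelian surfaces}\label{ss:abelian}

\begin{proof}[Proof of Corollary \ref{cor:abelian}]
A Mukai vector $v=(r,dH,\chi)$ has $v^2=d^2H^2-2r\chi$. If $r>0$ and $v^2\ge0$, its defect is $v^2/(rH^2)$. We always have $|\mu-z|\ge t$. So, with $R=\max(1,t^{-1})$, Theorem \ref{thm:main} applies as soon as
\[
v^2\le\epsilon^2H^2\,r .
\]
For fixed $v^2=m>0$, and up to sign, this leaves finitely many values of $r\ge0$. If $r>0$, twisting reduces $d$ modulo $r$, and then $\chi$ is determined. If $r=0$, then $d\ne0$ is determined up to sign, and twisting reduces $\chi$ modulo $dH^2$. This proves (1).

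For (2), recall that the Fourier--Mukai transform and twisting by $H$ generate an action of $\mathrm{SL}_2(\bbZ)$ on $D^b(X)$ up to shifts \cite{Muk}. An element $g$ sends $\sigma_{z'}$-stable objects to $\sigma_{gz'}$-stable objects \cite{YY}. If $g^{-1}(\infty)=a/q$ in lowest terms, then
\[
\rank(gv)=\pm q^2\pair{(x-a/q)^2}{v},\qquad|g^{-1}z-a/q|\le\frac1{q^2t}.
\]
The walls for $v$ form a locally finite subfamily of a pencil of geodesics that foliates $\bbH$ \cite{Mac,YY}. The chamber of $z'$ is the union of an open interval of leaves. So it contains the intersection of $\bbH$ with a disc centred at a real point $s$, which we may choose with $\pair{(x-s)^2}{v}\ne0$.

Let $a/q\to s$ with $q\to\infty$. Eventually $g^{-1}z$ lies in the chamber of $z'$, while $|\rank(gv)|\to\infty$ and $(gv)^2=v^2$. Then $g$, followed by a shift if necessary, identifies the $\sigma_{z'}$-stable objects of class $v$ with the $\sigma_z$-stable objects of a class to which Theorem \ref{thm:main} applies.
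\end{proof}

\appendix

\section{A monotonicity formula}\label{app}

The following is a form of Lelong's identity. For a real $(l,l)$-form $\Psi$ on $\mathbb C^n$ and a complex subspace $W$, let $\tr_W\Psi$ be the sum of the diagonal coefficients of $\Psi|_W$ in a unitary basis. Write $\tr\Psi$ when $W=\mathbb C^n$.

\begin{lemma}\label{lem:monotonicity}
Let $0<l<n$ and let $W$ be the complex tangent space of the sphere $\partial B_s$. Then
\[
\Bigl|\int_{B_s}\tr\Psi-\frac{s}{2n-2l}\int_{\partial B_s}\tr_W\Psi\Bigr|\le Cs\int_{B_s}|d\Psi| .
\]
\end{lemma}

\begin{proof}
Write the Euclidean K\"ahler form as $\omega_0=d\lambda$, where $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$. We have $\Psi\wedge\omega_0^{n-l}=(n-l)!\,\tr\Psi\,\mathrm{vol}$. On $\partial B_s$, the form $\lambda$ has length $s/2$ and vanishes on $W$, so
\[
\Psi\wedge\lambda\wedge\omega_0^{n-l-1}=\tfrac s2(n-l-1)!\,\tr_W\Psi\,\mathrm{vol}_{\partial B_s}.
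\]
The lemma follows from Stokes' theorem.
\end{proof}

We use this in two cases. If $\Psi$ is a semipositive $(1,1)$-form, then $\tr_W\Psi\le\tr\Psi$. If $\Psi=-\tr(k\wedge k)$, then $\tr\Psi=|k|^2-|\Lambda k|^2$ and $\tr_W\Psi\le|k|^2$.

\end{document}
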